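\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[USenglish]{babel}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\newcommand{\claimdone}{\hfill$\blacksquare$\par\medskip}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathrm d}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\K}{\mathcal K}

\title{Counting the Colors of the Pseudotree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We determine the big Ramsey degree of every finite substructure of the countable homogeneous $k$-branching meet-tree, for all $2\le k\le\omega$. The degree is finite exactly for chains, where it is given by an explicit formula. For the 2-element chain it is $k^2+2k-1$ if $k$ is finite, and $9$ if $k=\omega$. For $k=2$ and $k=\omega$ we prove an optimal Ramsey theorem that also covers the substructures of infinite degree, and we show that no theorem of this form holds for $3\le k<\omega$. In the generic $C$-relation, only singletons have finite degree.
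\end{abstract}

\maketitle

\section{Big Ramsey degrees}

\noindent
We will compute all big Ramsey degrees of the homogeneous pseudotrees $\psi_k$, $2\le k\le\omega$. Chodounsk\'y, Eskew and Weinert~\cite{CEW} showed that in $\psi_2$ and $\psi_\omega$ singletons have degree~$1$, while structures with two incomparable elements have infinite degree. For the 2-element chain they obtained the lower bounds $7$ and $8$, and they announced that both are exact. Chodounsk\'y, Dobrinen and Weinert~\cite{CDW} proved that chains have finite degrees in $\psi_2$ and confirmed the value~$7$; they left the exact degrees of longer chains to later work. For $k>2$ we know of no published upper bound, even for the 2-element chain.

For structures $A,B$ let $\binom BA$ be the set of copies of $A$ in $B$. The \emph{big Ramsey degree} $\dd(B:A)$, a notion from~\cite{KPT}, is the least $\ell$ such that every finite coloring of $\binom BA$ takes at most $\ell$ values on $\binom{B'}A$ for some $B'\in\binom BB$. It is $\infty$ if there is no such~$\ell$. See~\cite{HZ} for a survey. All structures are nonempty.

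A \emph{pseudotree} is a meet-semilattice in which the predecessors of each element are linearly ordered. The \emph{cones} at $a$ are the classes of the equivalence $x\wedge y>a$ on $\{x\mid x>a\}$. Up to isomorphism there is one countable pseudotree in which every element has exactly $k$ cones and a set of strict predecessors isomorphic to $\mathbb Q$. This is $\psi_k$, the Fra\"iss\'e limit of the finite pseudotrees with at most $k$ cones at each element. Let $\mathrm C_n$ be the $n$-element chain, and let $\mathrm V$ consist of two incomparable elements and their meet.

\begin{theorem}\label{thm:degrees}
Let $2\le k\le\omega$. A finite substructure of $\psi_k$ has finite big Ramsey degree if and only if it is a chain. For finite $k$,
\[
\dd(\psi_k:\mathrm C_n)=\sum_{a+b+2c=2n-2}\binom{b+c}{c}(k-1)^c\,k^b\,E(a,b),
\]
where $E(a,b)$ is the $a$-th derivative of $\cos t\cdot\sec^{(b)}t$ at $t=0$. Further, $\dd(\psi_\omega:\mathrm C_n)=P_{2n-2}(0)$, where the polynomials $P_m(y)$ are given by
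\[
P_{-1}=0,\quad P_0=1,\quad P_m=2(L+O)P_{m-1}+(1-2LO)P_{m-2}
\]
with the operators $O=(1+y^2)\frac{d}{dy}$ and $L=O+y$.
\end{theorem}

The first values are as follows.
\[
\begin{array}{c|cccc}
 & \mathrm C_1&\mathrm C_2&\mathrm C_3&\mathrm C_4\\\hline
\psi_2&1&7&157&7927\\
\psi_3&1&14&652&71036\\
\psi_\omega&1&9&377&43505
\end{array}
\]
In particular, the value $8$ announced in~\cite{CEW} has to be corrected to~$9$. The additional color is described in Section~\ref{sec:chains}.

Hubi\v cka and Kone\v cn\'y~\cite{HK} asked for a Ramsey theorem for the pseudotree that is optimal even where the degrees are infinite. We use the following notion, modeled on Zucker's big Ramsey structures~\cite{Zucker} but allowing infinitely many classes for each isomorphism type.

\begin{definition}
A \emph{canonical partition} for $\psi=\psi_k$ is an equivalence $\sim$ on the finite substructures of $\psi$ that refines isomorphism and has two properties for every $\varphi\in\binom\psi\psi$.
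\begin{enumerate}
\item[(P)] There is an embedding $e\colon\psi\to\varphi$ with $e[B]\sim B$ for all finite substructures $B$.
\item[(R)] For every finite coloring of a $\sim$-class there is $\varphi'\in\binom\varphi\psi$ such that all members of the class inside $\varphi'$ have the same color.
\end{enumerate}
\end{definition}

Here (R) is the Ramsey theorem. By (P) it is optimal, since every class appears in every copy of~$\psi$.

\begin{theorem}\label{thm:canonical}
The pseudotree $\psi_k$ has a canonical partition if and only if $k=2$ or $k=\omega$.
\end{theorem}

Finally, Braunfeld (see~\cite{CEW}) found a 4-element structure of infinite degree in the generic $C$-relations. We show in Section~\ref{sec:C} that two elements already suffice.

The decomposition into rays and the use of oscillation come from~\cite{CEW}. Coding trees and diaries for $\psi_2$ were introduced in~\cite{CDW}; our versions are set up differently, and on a single ray they are Devlin's types for $\mathbb Q$, see~\cite{Devlin,Todorcevic}. The upper bounds rest on the Halpern--L\"auchli theorem and a fusion in the style of Milliken~\cite{Milliken}. Our pigeonhole argument adapts the dense matrix technique of~\cite[Chapter~3]{Todorcevic}, which Todor\v cevi\'c and Unger~\cite{TU} apply in a similar way to copies of $\mathbb Q$.

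\section{The structure of histories}

\noindent
Fix $k$ and write $\psi=\psi_k$. We cut a pseudotree into rays, enumerate the rays together with the elements, and record the outcome in a rooted tree. Every vertex of a tree counts as its own ancestor and descendant.

\begin{definition}
A \emph{history} is a rooted tree with a linear order $\prec$ of type at most $\omega$, called \emph{time}, in which every vertex comes after its parent. Each vertex is a \emph{ray}, a \emph{node} or, only if $k=\omega$, a \emph{door}. We require the following.
\begin{enumerate}
\item[(H1)] The root is a ray. A ray has at most one child, which is a node.
\item[(H2)] A node has at most one \emph{left} and at most one \emph{right} child, and these are nodes. Its other children are \emph{side} children. For finite $k$ they are rays with distinct labels from $\{1,\dots,k-1\}$. For $k=\omega$ they are doors, and a door has at most one child, which is a ray with label~$1$.
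\item[(H3)] If a ray $r$ has parent $v$, then every vertex between $v$ and $r$ in time is a ray with parent~$v$.
\end{enumerate}
A history is \emph{thin} if no two rays have the same parent. For $k\in\{2,\omega\}$ all histories are thin.
\end{definition}

A node \emph{lies on} its last ancestor that is a ray. For a ray $r$ let $S(r)$ be the set of nodes on $r$. For a node $t$ let $S(t)$ be the set of descendants of $t$ on the same ray as $t$. We order each $S(r)$ from left to right: if $t$ has left child $t_0$ and right child $t_1$, then $S(t_0)<t<S(t_1)$. If $v$ is a proper descendant of a ray $r$, the \emph{exit} $\varepsilon(r,v)$ is the last ancestor of $v$ on $r$. For nodes $a,b$ whose last common ancestor among the rays is $r$, put
\[
a\wedge b=\min\{\varepsilon(r,a),\varepsilon(r,b)\}.
\]
This makes the set of nodes a pseudotree. The elements above a node $x$ that leave the ray of $x$ to the right of $x$, or lie on it, form one cone at $x$. Each of the other cones consists of the nodes descending from one side child of~$x$.

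\begin{definition}
An \emph{embedding} of histories $g\colon K\to H$ is an injection that preserves time and the three kinds of vertices, and satisfies the following for each vertex $v$ with parent~$u$.
\begin{enumerate}
\item[(E1)] If $v$ is a node, then $g(v)\in S(v')$, where $v'$ is the corresponding (only, left or right) child of $g(u)$.
\item[(E2)] If $v$ is a door, then $g(v)$ is a child of $g(u)$.
\item[(E3)] If $v$ is a ray, then $g(v)$ descends from a ray that is a child of $g(u)$ and has the same label as~$v$.
\end{enumerate}
\end{definition}

Embeddings are closed under composition. They send distinct children of $u$ to descendants of distinct children of $g(u)$. Hence they preserve last common ancestors, exits and the order on rays, and they induce embeddings of pseudotrees.

A set of vertices is \emph{closed} if it is closed under $\varepsilon$ and the following operations:
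\begin{itemize}
\item $u\sqcap v$, the last common ancestor of $u$ and $v$;
\item $\delta(r,v)$, the door following $\varepsilon(r,v)$ on the path to $v$, if there is one;
\item $\rho(u,v)$, the last ray that is an ancestor of $v$ and is not later than~$u$.
\end{itemize}
The closure $\cl B$ of a finite set $B$ consists of ancestors of members of $B$, so it is finite.

\begin{lemma}\label{lem:closure}
A nonempty closed subset $X$ of a history $H$ is a history with the inherited structure, and its inclusion is an embedding. Every embedding of a thin history commutes with $\varepsilon,\sqcap,\delta,\rho$.
\end{lemma}

\begin{proof}
With each $v$, the set $X$ contains $\rho(v,v)$, the last ray among the ancestors of $v$. Since $X$ is also closed under $\sqcap$, it has a root, which is a ray. Let $v\in X$ have parent $u$ in $X$, and let $r$ be the last ray of $X$ that is a proper ancestor of $v$. If $v$ is a node, it lies on $r$, and $u$ is $r$ or a node on $r$. If $v$ is a door, then $u=\varepsilon(r,v)$ is its parent in $H$. If $v$ is a ray, then $u=\varepsilon(r,v)$ for finite $k$ and $u=\delta(r,v)$ for $k=\omega$. In this last case $v$ descends from a ray $s$ that is a child of $u$ in $H$, and $v$ inherits the label of $s$. By closure under $\sqcap$, distinct children of $u$ in $X$ descend from distinct children in $H$. This gives (H1), (H2) and (E1)--(E3).

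For (H3), let $v,u,s$ be as in the last case and let $w\in X$, $u\prec w\prec v$. If $s\preceq w$, then $\rho(w,v)$ is a ray of $X$ strictly between $u$ and $v$ in the tree, which is impossible. So $u\prec w\prec s$, and $w$ is a ray with parent $u$.

Now let $g$ be an embedding of a thin history. Only $\rho$ needs an argument. Let $r=\rho(u,v)$. If $r$ is the last ray on the path to $v$, then $g(r)$ is the last ray on the path to $g(v)$. Otherwise let $s$ be the next ray on the path and $y$ its parent. As $u\prec s$, thinness and (H3) give $u\preceq y$. The ray following $g(r)$ on the path to $g(v)$ is a child of $g(y)$, so it is later than $g(u)$. In both cases $g(r)=\rho(g(u),g(v))$.
\end{proof}

Fix a history $T$ in which every vertex has all permitted children; for $k=\omega$ every node has infinitely many doors. Its nodes form a copy of $\psi$. Every history embeds in $T$, since we can choose the values one at a time, each sufficiently late.

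A history is \emph{diagonal} if every node is either a \emph{split}, which has a left and a right child and no side children, or a \emph{point}, which has neither a left nor a right child. The points are closed under $\wedge$. An embedding between diagonal histories is \emph{diagonal} if it sends points to points. It necessarily sends splits to splits.

We obtain a diagonal history $D$ from $T$ by replacing each node $t$ with three nodes $t'\prec t''\prec t^\bullet$, consecutive in time. The node $t'$ takes the place of $t$ and keeps its left subtree, and its right child is $t''$. The left child of $t''$ is $t^\bullet$, and its right subtree is that of $t$. The point $t^\bullet$ receives the side children of $t$. The map $t\mapsto t^\bullet$ preserves meets, and \emph{from now on $\psi$ is the set of points of~$D$}.

\begin{definition}
A \emph{diary} of a finite pseudotree $A$ is a pair $(K,B)$, taken up to isomorphism, where $K$ is a finite diagonal history, $B$ is a copy of $A$ among its points, and $\cl B=K$. The \emph{type} of a finite substructure $B\subset\psi$ is $(\cl B,B)$.
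\end{definition}

The type of $B$ is a diary and $\cl B\subset D$ is a diagonal embedding. Indeed, a split of $D$ can first enter $\cl B$ only as $u\sqcap v$ with $u$ and $v$ on its two sides. In a diary of a chain all rays are ancestors of the largest element of $B$, so such a diary is thin. Lemma~\ref{lem:closure} gives the following.

\begin{corollary}\label{cor:types}
If $(K,B)$ is a thin diary, then the subsets of $\psi$ of type $(K,B)$ are exactly the sets $f[B]$ for diagonal embeddings $f\colon K\to D$. In particular, diagonal embeddings $D\to D$ preserve thin types.
\end{corollary}

\section{Persistence}

\noindent
We show that every diagonal history can be found in every copy of $\psi$. The first use of rays containing a copy of $\mathbb Q$ for this purpose is in~\cite{CEW}.

\begin{proposition}\label{prop:persist}
Let $\varphi\in\binom\psi\psi$ and let $K$ be a finite or infinite diagonal history. There is a diagonal embedding $K\to D$ that sends all points into~$\varphi$.
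\end{proposition}

\begin{proof}
Call a ray or node $v$ of $D$ \emph{large} if $S(v)\cap\varphi$ contains a copy of $\mathbb Q$. We need three facts.

(a) \emph{If $v$ is large, then $S(v)$ contains arbitrarily late points of $\varphi$ and arbitrarily late splits with two large children.} The last common ancestor of a copy of $\mathbb Q$ in $S(v)\cap\varphi$ is a split that divides this copy into two nonempty intervals. So both its children are large, and we can repeat the argument with one of them.

(b) \emph{Let $x\in\varphi$. For finite $k$ every side child of $x$ has a descendant in $\varphi$, and for $k=\omega$ infinitely many do.} This holds because the $k$ cones of $\varphi$ at $x$ lie in distinct cones of~$\psi$.

(c) \emph{If a side child $s$ of $x\in\varphi$ has a descendant $y\in\varphi$, then arbitrarily late large rays descend from $s$.} The interval $(x,y)$ of $\varphi$ is a copy of $\mathbb Q$ covered by the finitely many rays on the path from $s$ to $y$. So one of these rays is large. To get a later one, repeat the argument at a late point of $\varphi$ on this ray, using (b).

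Define the embedding by recursion on time, choosing each value later than all previous ones. Send rays to large rays, splits to splits with two large children, points to points of $\varphi$, and doors to doors with a descendant in $\varphi$. By (a)--(c), a value satisfying (E1)--(E3) is always available.
\end{proof}

The following standard observation turns persistent colors into infinite degrees.

\begin{lemma}\label{lem:infinite}
Let $M$ be homogeneous and let $A_0\subseteq A$ be finite substructures. If some coloring of $\binom M{A_0}$ has infinitely many colors that each occur in every copy of $M$, then $\dd(M:A)=\infty$.
\end{lemma}

\begin{proof}
Merge the colors into $N$ colors that all occur in every copy of $M$. Color a copy of $A$ by the set of colors of the copies of $A_0$ inside it. Each such set has at most $2^{|A|}$ elements. Within a copy of $M$, every copy of $A_0$ extends to a copy of $A$, so at least $N/2^{|A|}$ sets occur.
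\end{proof}

For $k\in\{2,\omega\}$ the next statement is from~\cite{CEW}, and the same oscillation works for all~$k$.

\begin{corollary}\label{cor:antichain}
If a finite substructure $A\subset\psi$ is not a chain, then $\dd(\psi:A)=\infty$.
\end{corollary}

\begin{proof}
For $\ell\ge2$ take a root $r_0$ whose child is a split with left child $x$ and right child $y_0$. Add rays $r_1,\dots,r_\ell$, the child of $r_j$ being a point $y_j$. Attach $r_1$ to $x$ and $r_{j+2}$ to $y_j$, with label~$1$ and through a door if $k=\omega$. After the split, let time run as
\[
x,\ r_1,\ y_0,\ r_2,\ y_1,\ \dots,\ y_{\ell-2},\ r_\ell,\ y_{\ell-1},\ y_\ell .
\]
Since $r_{j-1}=\rho(r_j,r_{j+1})$, this history is the closure of $\{x,y_{\ell-1},y_\ell\}$. So $\mathrm V$ has infinitely many thin diaries. By Proposition~\ref{prop:persist} and Corollary~\ref{cor:types}, each occurs as a type in every copy of $\psi$. Apply Lemma~\ref{lem:infinite} to $\mathrm V\subseteq A$.
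\end{proof}

\section{Indivisibility of types}

\noindent
We use the Halpern--L\"auchli theorem~\cite{HL} in the following form, which is given by the first two levels of the strong subtrees in~\cite[Theorem~3.2]{Todorcevic}. For $m=0$ it is trivial.

\begin{theorem}[Halpern--L\"auchli]\label{thm:HL}
Let $T_1,\dots,T_m$ be finitely branching rooted trees without terminal vertices, and let $\bigcup_n\prod_jT_j(n)$ be finitely colored. There are $n_0<n_1$, vertices $y_j\in T_j(n_0)$ and sets $M_j\subseteq T_j(n_1)$ such that every child of $y_j$ has a descendant in $M_j$ and $\prod_jM_j$ is monochromatic.
\end{theorem}

For a vertex $w$ of a history, the \emph{front} $F(w)$ is the finite set of nodes that are later than $w$ and whose parent is not. For $y\succ w$ let $y|w$ be the first ancestor of $y$ later than $w$. If $y$ is a node on a ray not later than $w$, then $y|w\in F(w)$ and $y\in S(y|w)$.

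Let $K$ be a finite history with vertices $v_0\prec\dots\prec v_N$. The \emph{$i$-th approximation} $[g]_i$ of an embedding $g$ of $K$ consists of the values $g(v_0),\dots,g(v_i)$ and the map $u\mapsto g(u)|g(v_i)$ on $F(v_i)$. We let $[g]_{-1}$ be empty. Every embedding $h$ satisfies
\begin{equation}\label{eq:front}
h(y)|h(w)=h(y|w)|h(w),
\end{equation}
so for fixed $h$ the approximation $[hg]_i$ depends only on $[g]_i$.

A coloring $\chi$ of embeddings of $K$ is \emph{$i$-determined} if $\chi(g)$ depends only on $[g]_i$. Then $g\mapsto\chi(hg)$ is $i$-determined as well. All colorings are $N$-determined, and $(-1)$-determined colorings are constant. Call a vertex \emph{simple} unless it is a ray with an earlier sibling that is a ray. In a thin history all vertices are simple.

\begin{lemma}\label{lem:pigeon}
Let $v=v_{i+1}$ be simple and let $\chi$ be an $(i+1)$-determined finite coloring of the embeddings $K\to T$. Let $a$ be the $i$-th approximation of such an embedding and $w$ its value at $v_i$. There is an embedding $h\colon T\to T$ fixing all vertices up to time $w$ such that $\chi(hg)$ is the same for all $g$ with $[g]_i=a$.
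\end{lemma}

If $i=-1$, there is no $w$ and nothing has to be fixed. Note that for any $h$ fixing the vertices up to time $w$, we have $h(t)\in S(t)$ for $t\in F(w)$. So $[g]_i=a$ implies $[hg]_i=a$.

\begin{proof}
In this proof $g$ ranges over the embeddings with $[g]_i=a$. Enumerate $F(v_i)\setminus\{v\}$ as $u_1,\dots,u_m$ and put $t_j=g(u_j)|w$. We define a partial order $(U,\trianglelefteq)$ that contains all possible values of $g(v)$.
\begin{itemize}
\item If $v$ is a node, let $t_0=g(v)|w$ and $U=S(t_0)$, with the tree order.
\item If $v$ is a door with parent $x$, let $U$ consist of the doors later than $w$ with parent $g(x)$, ordered by time.
\item If $v$ is a ray other than the root, then its parent is $v_i$, because $v$ is simple. Let $s$ be the child of $w$ with the label of $v$, and let $U$ consist of the rays descending from $s$, with the tree order. If $v$ is the root, do the same with $s$ the root of $T$; here $m=0$.
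\end{itemize}
The nodes $t_j$ are distinct members of $F(w)$. Thus $U$ and the sets $S(t_1),\dots,S(t_m)$ are pairwise disjoint. Every member of $U$ has arbitrarily late members $\trianglelefteq$-above it.

For $z\in U$ let $F_j(z)=F(z)\cap S(t_j)$. The approximation $[g]_{i+1}$ is determined by $z=g(v)$ and the nodes $g(u_j)|z\in F_j(z)$. So there are colorings $c_z$ of $\prod_jF_j(z)$ with
\[
\chi(g)=c_z\bigl(g(u_1)|z,\dots,g(u_m)|z\bigr).
\]
Given $\bar y\in\prod_jS(t_j)$ and a color $\gamma$, say that $z$ \emph{serves} a finite set $Y$ of nodes if there are $M_j\subseteq F_j(z)$ such that every node of $Y\cap S(y_j)$ has a descendant in $M_j$, and $c_z$ has constant value $\gamma$ on $\prod_jM_j$.

\begin{claim*}
There are $\bar y$, $\gamma$ and $z^*\in U$ such that for every $z\trianglerighteq z^*$ and every finite $Y$, some $z'\trianglerighteq z$ serves~$Y$.
\end{claim*}

Suppose not. Choose $z_0\triangleleft z_1\triangleleft\cdots$ so that for each of the finitely many $\bar y\in\prod_jF_j(z_n)$ and $\gamma$, there is a finite set $Y$ of nodes earlier than $z_{n+1}$ that no $z'\trianglerighteq z_{n+1}$ serves for $\bar y,\gamma$. For each $j$, the sets $F_j(z_n)$, $n<\omega$, are the levels of a finitely branching forest without terminal vertices, ordered by descent. Pick one tree from each forest and apply Theorem~\ref{thm:HL} to the colorings $c_{z_n}$. We obtain $n_0<n_1$, $\bar y$, sets $M_j$ and a color $\gamma$. Let $Y$ be the set chosen for $n_0,\bar y,\gamma$. Every node of $Y\cap S(y_j)$ has a descendant in $F_j(z_{n_0+1})$, and hence in $M_j$. So $z_{n_1}$ serves $Y$, a contradiction.
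\claimdone

We define $h$ after time $w$ by recursion on time. Each node $u$ whose parent has been mapped carries an \emph{anchor} $\alpha(u)$, and we will choose $h(u)\in S(\alpha(u))$. The anchor starts as the child required by (E1), and it may later be replaced by a member of $S(\alpha(u))$. At the outset move $\alpha(t_j)$ to $y_j$ for $j\ge1$, and, if $v$ is a node, move $\alpha(t_0)$ to $z^*$. All anchors of nodes in $S(t_j)$, $j\ge1$, will then lie in $S(y_j)$.

Let $u$ be the next vertex. A value for $u$ is \emph{allowed} if it satisfies (E1)--(E3), respects the anchor and is later than all previous values. If $u\notin U$, choose any allowed value.

If $u\in U$, there is $z\trianglerighteq z^*$ such that all $z'\trianglerighteq z$ are allowed. For a node this is because its anchor lies in $S(z^*)$. For a door, and for $u=s$, it is because the parent of $u$, if any, is fixed by $h$. For any other ray it is because we will have chosen $h(s)\trianglerighteq z^*$. Let $h(u)$ be a $z'\trianglerighteq z$ that serves the set of anchors of the nodes in $\bigcup_jF_j(u)$. Then replace the anchor of each node in $F_j(u)$ by a descendant in the corresponding set $M_j\subseteq F_j(h(u))$.

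The resulting $h$ is an embedding. Let $[g]_i=a$ and $u=g(v)$. The node $hg(u_j)$ descends from $h(g(u_j)|u)$, and therefore from an anchor chosen in $M_j$ at step $u$. Thus $hg(u_j)|h(u)\in M_j$ for all $j$, and $\chi(hg)=\gamma$.
\end{proof}

\begin{proposition}\label{prop:ramsey}
Let $K$ be a finite diagonal history in which $v_{i+1},\dots,v_N$ are simple. For every finite coloring $\chi$ of the diagonal embeddings $K\to D$ there is a diagonal embedding $e\colon D\to D$ such that $f\mapsto\chi(ef)$ is $i$-determined.
\end{proposition}

\begin{proof}
We first prove the analogue for $T$. By downward induction it suffices to treat an $(i+1)$-determined coloring $\chi$ of the embeddings $K\to T$. For $i=-1$ this is Lemma~\ref{lem:pigeon}. Otherwise list the $i$-th approximations as $a_0,a_1,\dots$ so that their values $w_n$ at $v_i$ are nondecreasing in time. This is possible since each vertex occurs as $w_n$ only finitely often. Let $h_n$ be given by Lemma~\ref{lem:pigeon} for $a_n$ and the coloring $g\mapsto\chi(h_0\cdots h_{n-1}g)$.

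The maps $h_0\cdots h_n$ stabilize pointwise to an embedding $h$. If $[g]_i=a_n$, then for large $p$ we have $hg=h_0\cdots h_n(h_{n+1}\cdots h_pg)$, and the embedding in parentheses still has approximation $a_n$. So $\chi(hg)$ depends only on~$n$.

Now we pass to $D$. An embedding $g$ of a diagonal history into $T$ gives a diagonal embedding $\hat g$ into $D$: put $\hat g(u)=g(u)'$ for splits, $\hat g(u)=g(u)^\bullet$ for points, and $\hat g(u)=g(u)$ otherwise. For diagonal $f$ we have $\hat gf=\widehat{gf}$. Take $h\colon T\to T$ such that $g\mapsto\chi(\widehat{hg})$ is $i$-determined, take any embedding $\iota\colon D\to T$, and let $e=\widehat{h\iota}$. Then $\chi(ef)=\chi(\widehat{h\iota f})$ depends only on $[\iota f]_i$, and hence only on $[f]_i$.
\end{proof}

\begin{theorem}\label{thm:types}
Suppose that $k\in\{2,\omega\}$ or that $A$ is a chain. Let $\tau$ be a diary of $A$ and $\varphi\in\binom\psi\psi$. Then $\varphi$ contains a set of type $\tau$, and every finite coloring of the sets of type $\tau$ is constant inside some $\varphi'\in\binom\varphi\psi$.
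\end{theorem}

\begin{proof}
All diaries of $A$ are thin. The first statement follows from Proposition~\ref{prop:persist} and Corollary~\ref{cor:types}. For the second, let $\tau=(K,B)$ and let $\chi$ be the coloring. Take a diagonal $e_0\colon D\to D$ with $e_0[\psi]\subseteq\varphi$. Apply Proposition~\ref{prop:ramsey} with $i=-1$ to the coloring $f\mapsto\chi(e_0f[B])$, obtaining $e$. By Corollary~\ref{cor:types}, every set of type $\tau$ in $\varphi'=e_0e[\psi]$ has the form $e_0ef[B]$.
\end{proof}

\begin{corollary}\label{cor:canonical}
For $k\in\{2,\omega\}$, equality of types is a canonical partition.
\end{corollary}

\begin{proof}
Property (R) is Theorem~\ref{thm:types}. Property (P) follows from Proposition~\ref{prop:persist} for $K=D$ and Corollary~\ref{cor:types}.
\end{proof}

\section{The colors of chains}\label{sec:chains}

\noindent
We will see that $\mathrm C_n$ has finitely many diaries. By Theorem~\ref{thm:types}, their number is then $\dd(\psi:\mathrm C_n)$. It remains to count them.

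Let $(K,B)$ be a diary of a chain with largest element $b$. Call the path from the root to $b$ the \emph{spine}. It contains all rays $r_0\prec\dots\prec r_m$ and all doors of $K$. Put $x_i=\varepsilon(r_i,b)$, so that $x_m=b$. Any other point on $r_i$ is a leaf, so it belongs to $B$ and lies to the left of $x_i$. Thus the spine turns right at each of its splits, and the subtrees off the spine are binary trees with leaves in~$B$.

Conversely, consider a finite diagonal history $K$ of this shape. Let $B$ consist of all its leaves and some of the points $x_0,\dots,x_{m-1}$. Then $B$ is a chain. Call $i<m$ \emph{idle} if $x_i\notin B$, $x_i$ is the child of $r_i$, and no vertex off the spine comes between $r_i$ and $r_{i+1}$ in time.

\begin{lemma}\label{lem:idle}
Such a pair $(K,B)$ is a diary if and only if no index is idle.
\end{lemma}

\begin{proof}
If $i$ is idle, remove $r_i$, $x_i$ and the door of $x_i$, if any. What remains is closed and contains $B$.

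Suppose no index is idle. If $\cl B$ contains $r_i$, then it contains $x_i$, the door of $x_i$, and all nodes on $r_i$, because each split is the last common ancestor of two points on the same ray. The closure contains every ray that carries a member of $B$, and hence every vertex off the spine. For any remaining ray $r_i$ there is a vertex $u$ off the spine with $r_i\prec u\prec r_{i+1}$, and then $r_i=\rho(u,b)\in\cl B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
By Corollary~\ref{cor:antichain} only chains remain. We build $(K,B)$ one vertex at a time. Give an initial part the weight $y^jz^p$ if it contains $p$ members of $B$ and its front has $j$ nodes off the spine. A step off the spine picks one of these $j$ nodes and makes it a split or a member of $B$. It acts on weights as $O=(z+y^2)\partial_y$. A split on the spine multiplies the weight by $y$. So each step between $r_i$ and $x_i$ acts as $L=O+y$.

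Set $\deg y=1$ and $\deg z=2$. Both operators raise the degree by one. Hence the geometric series below are well defined, and each $\mathrm C_n$ has finitely many diaries.

Let $M$ account for the steps between $r_i$ and $r_{i+1}$ other than $x_i$ and its door. For finite $k$, the ray $r_{i+1}$ immediately follows $x_i$, so $M=(1-L)^{-1}$. For $k=\omega$, steps off the spine may also come between $x_i$ and its door, so $M=(1-O)^{-1}(1-L)^{-1}$. By Lemma~\ref{lem:idle}, the case $x_i\in B$ contributes $zM$ and the case $x_i\notin B$ contributes $M-1$. Including the label of $r_{i+1}$, the passage from $r_i$ to $r_{i+1}$ therefore acts as
\[
W=q\bigl((1+z)M-1\bigr),
\]
where $q=k-1$ for finite $k$ and $q=1$ for $k=\omega$. After $r_m$ come the steps before $b$, then $b$, and then steps off the spine until the front is empty. Thus
\[
\sum_{n\ge1}\dd(\psi:\mathrm C_n)z^n=z\,(1-O)^{-1}(1-L)^{-1}(1-W)^{-1}1\,\Big|_{y=0}.
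\]

For finite $k$ we have $(1-W)(1-L)=1-kL-(k-1)z$. The series therefore equals
\[
z\sum_{a,b,c}\binom{b+c}c(k-1)^ck^bz^c\,O^aL^b1\,\Big|_{y=0}.
\]
The polynomial $O^aL^b1$ is homogeneous of degree $a+b$. Substituting $z=1$ and $y=\tan t$ turns $O$ into $d/dt$ and $L$ into the operator $f\mapsto\cos t\cdot(f\sec t)'$. So $O^aL^b1$ has the value $E(a,b)$ at $y=0$, $z=1$, and the formula follows.

For $k=\omega$ we have $(1-W)M^{-1}=1-2(L+O)-(z-2LO)$. Apply the inverse of this operator to $1$. The homogeneous parts of the result, at $z=1$, are the polynomials $P_m$.
\end{proof}

For finite $k$ this gives $\dd(\psi_k:\mathrm C_2)=k^2+2k-1$ and
\[
\dd(\psi_k:\mathrm C_3)=5k^4+8k^3+4k^2-2k+1.
\]
At $k=1$ the formula counts the diaries with one ray, and it returns Devlin's numbers $1,2,16,272,\dots$ for $\mathbb Q$.

The nine diaries of a chain $a<b$ in $\psi_\omega$ can be listed by hand. Two have a single ray, according to the time order of $a$ and $b$. In one, $a=x_0$. In four, there are two rays and $a$ lies to the left of $x_0$; here $a$ comes before $x_0$, between $x_0$ and its door, between $r_1$ and $b$, or after $b$. The last two have three rays, and $a$ comes either between $r_1$ and $x_1$, or between $x_1$ and its door. These two types together correspond to the single color~$4$ of~\cite{CEW}.

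\section{The oscillation on forks}

\noindent
In this section $3\le k<\omega$, and we prove that $\psi$ has no canonical partition. The obstruction is that two side children of a point appear together, so the paths through them can be made to oscillate before either reaches a given copy of~$\psi$.

A \emph{fork} is a set $\{x,a,b\}\in\binom\psi{\mathrm V}$ whose \emph{tops} $a,b$ descend from distinct side children of $x$. We always name the tops so that $a\prec b$. A family $\K$ of forks is \emph{persistent} if every copy of $\psi$ contains a member of $\K$. The letter $e$ stands for diagonal embeddings $D\to D$. A copy $P$ of $\mathrm V$ is a fork if and only if $e[P]$ is. We write $e^{-1}\K=\{P\mid e[P]\in\K\}$; if $\K$ is persistent, so is this family.

Given a fork $P$, list in time order the rays that descend from $x$, are ancestors of a top, and are earlier than $a$. By (H3) the list starts with two children of $x$, one for each top. Cut it into maximal blocks of ancestors of the same top. To each block except the first assign the pair $(r,p)$, where $r$ is the last ray of the block and $p=c|r$ for the top $c$ that does not descend from $r$. These pairs are the \emph{states} of $P$. By (H3), $p$ is a node, so $p\in F(r)$. A state determines $x$ and all preceding states, since these are computed from the ancestors of $r$ and~$p$.

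We will use that if $r$ is a ray of $D$ and $p\in F(r)$, then $S(p)$ contains arbitrarily late points. This holds because $p$ has the form $t'$ for a node $t$ of~$T$.

\begin{lemma}\label{lem:states}
For a state $\sigma=(r,p)$ put $e(\sigma)=(e(r),e(p)|e(r))$. The sequence of states of $e[P]$ ends with the images of the states of $P$, in their order.
\end{lemma}

\begin{proof}
Let $s_1\prec s_2$ be the first two rays in the list of $P$. Let $s$ be any other ray on one of the two paths from $x$ to the tops, and let $y$ be its parent. By (H3), no vertex of these paths comes between $y$ and $s$ in time. The rays on the path from $e(y)$ to $e(s)$ all lie in the time interval $(e(y),e(s)]$. So after time $e(s_2)$, the list of $e[P]$ arises from the list of $P$ by replacing each such $s$ with a run of ancestors of the same top ending in $e(s)$. The block containing $e(s_2)$ is not the first, since $e(s_1)$ precedes it. Now use~\eqref{eq:front}.
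\end{proof}

\begin{proposition}\label{prop:forks}
For every persistent family $\K$ of forks there is $e$ such that $e^{-1}\K$ is the union of two disjoint persistent families.
\end{proposition}

\begin{proof}
For a fork $P$ let $r_a$ be the ray of $a$ and $r_b=\rho(a,b)$. Take the ray of $x$ and the vertices $x,r_a,r_b,a,b$. If $b$ does not lie on $r_b$, add $\varepsilon(r_b,b)$ and the ray of $b$; both are later than $a$ by (H3). With the inherited structure these vertices form a diagonal history, the \emph{pattern} of $P$. There are finitely many patterns. The forks with a given pattern correspond to its diagonal embeddings $f$ into $D$, and each $e$ preserves patterns.

In a pattern $\{v_2,v_3\}=\{r_a,r_b\}$, all vertices after $v_3$ are simple, and $[f]_3$ is determined by the last state of the fork. Apply Proposition~\ref{prop:ramsey} with $i=3$ to each pattern in turn, coloring by membership in $\K$. After replacing $\K$ by its preimage, we may assume that \emph{membership in $\K$ depends only on the pattern and the last state}.

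Call a state a \emph{hit} if it is the last state of a member of $\K$. Color each member of $\K$ by the parity of the number of hits among its states. We show that both colors occur in any given $\varphi\in\binom\psi\psi$. Take $e$ with $e[\psi]\subseteq\varphi$ and put $\K'=e^{-1}\K$.

\begin{claim*}
Some $P\in\K'$ has a state, other than its last one, that is the last state of a member of $\K'$.
\end{claim*}

Suppose not. Call two rays descending from distinct side children of a point \emph{dead} if no member of $\K'$ has one top descending from each. We show that any two such rays $u\prec u'$ have descendants that are dead.

Pick $q\in F(u')\cap S(u)$. If no member of $\K'$ has tops descending from $q$ and $u'$, take $u'$ and any ray descending from $q$. Otherwise let $P=\{x,a,b\}$ be such a member, with last state $(r,p)$. Let $w$ be the last ray of $D$ earlier than $a$, so that $u'\preceq w$ and $r\preceq w$. By (H3), $a|w$ and $b|w$ are nodes of $F(w)$. In some order they descend from $q$ and $u'$. One of them, $q_1$, lies in $S(p)$, and the other, $q_2$, lies on $r$. Choose a side child $s_1$ of a point in $S(q_1)$. Then choose a side child $s_2$ of a point in $S(q_2)$ that is later than $s_1$. If a fork has tops descending from $s_1$ and $s_2$, its list starts with the list of $P$ followed by $s_1$. So $(r,p)$ is one of its states but not the last, and by our assumption this fork is not in $\K'$. Hence $s_1,s_2$ are dead.

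Now construct a diagonal embedding $D\to D$ as in Proposition~\ref{prop:persist}, for the copy $\psi$ itself. Whenever a point is sent to a point $x$, treat the pairs of side children of $x$ in turn. This gives $k-1$ pairwise dead rays, one descending from each side child. Send the next $k-1$ rays to descendants of these. The resulting copy of $\psi$ contains no member of $\K'$, contradicting persistence.
\claimdone

Take $P$ as in the claim. At least two of its states $\sigma$ have the property that $e(\sigma)$ is a hit. Let $\sigma_1,\sigma_2$ be the last two.

For $j=1,2$, take a member of $\K$ with last state $e(\sigma_j)$. Its pattern is also the pattern of a fork $Q_j$ with last state $\sigma_j=(r,p)$. Indeed, $e$ preserves labels, so we can send $v_1$ to $r\sqcap p$, $v_2$ to the ray of $p$ and $v_3$ to $r$, and then choose the remaining vertices in time order, starting from late points of $S(p)$ and $S(r)$. The fork $e[Q_j]\subset\varphi$ has this pattern and the last state $e(\sigma_j)$, so it belongs to $\K$. Its states are those of $e[P]$ up to $e(\sigma_j)$. By Lemma~\ref{lem:states}, $e[Q_2]$ has exactly one more hit than $e[Q_1]$, so their colors differ.
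\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
By Corollary~\ref{cor:canonical} we may assume $3\le k<\omega$. Suppose $\sim$ is a canonical partition. Let $Z\subset\psi$ consist of a point and three elements in distinct cones at it. Every copy of $Z$ contains a fork, since only one cone at a point does not come from a side child.

Apply (R) to the classes of the three copies of $\mathrm V$ in $Z$. We get a copy $\varphi$ of $\psi$ inside which each of these classes contains only forks or no forks. By (P), one of these classes, say $\K$, has only forks inside $\varphi$. Again by (P), $\K$ has a member in every copy of $\psi$. Choose $e_0$ with $e_0[\psi]\subseteq\varphi$ and apply Proposition~\ref{prop:forks} to $e_0^{-1}\K$, obtaining $e$. This gives a 2-coloring of $\K$ that takes both values in every copy of $\psi$ inside $e_0e[\psi]$, contradicting~(R).
\end{proof}

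\section{The generic $C$-relation}\label{sec:C}

\noindent
Let $k\in\{2,\omega\}$. The generic $C$-relation $\mathcal C_k$ is the Fra\"iss\'e limit of the sets of leaves of finite pseudotrees, binary ones if $k=2$, where $C(a;b,c)$ means $a\wedge b<b\wedge c$.

We use its description from~\cite[Section~6]{CEW}. The elements of $\mathcal C_k$ are the rays of $D$. A ray is identified with the downward closure in $\psi$ of its points, and $r\wedge s$ is the largest common element of two distinct such branches. For every copy $\mathcal S$ of $\mathcal C_k$, the meets of distinct members of $\mathcal S$ form a copy of $\psi$. Diagonal embeddings $D\to D$ preserve meets of rays, so they induce embeddings of $\mathcal C_k$.

\begin{theorem}
Let $A$ be a finite substructure of $\mathcal C_k$. Then $\dd(\mathcal C_k:A)=1$ if $|A|=1$, and $\dd(\mathcal C_k:A)=\infty$ otherwise.
\end{theorem}

\begin{proof}
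For singletons, apply Proposition~\ref{prop:ramsey} to the history consisting of one ray.

For distinct rays $r,s$, list in time order the rays that are ancestors of exactly one of them. Let $\operatorname{osc}(r,s)$ be the number of maximal blocks of ancestors of the same ray in this list. By Lemma~\ref{lem:infinite} it suffices to show that in every copy $\mathcal S$ of $\mathcal C_k$, each value $\ell\ge2$ is attained.

Let $\varphi$ be the set of meets of $\mathcal S$, and use facts (a)--(c) from the proof of Proposition~\ref{prop:persist}. A side child with a descendant in $\varphi$ also has a descendant in $\mathcal S$. Thus every point of $\varphi$ has both a large ray and a member of $\mathcal S$ among the descendants of its side children.

Start with a large ray $r_0$, and let $r_1$ descend from a side child of a point of $\varphi$ on $r_0$. For $1\le j<\ell$, take a point of $\varphi$ on $r_{j-1}$ that is later than $r_j$, and let $r_{j+1}$ descend from one of its side children. We choose $r_0,\dots,r_{\ell-2}$ large and $r_{\ell-1},r_\ell\in\mathcal S$. We have $\operatorname{osc}(r_0,r_1)=1$, and each step adds one block. Hence $\operatorname{osc}(r_{\ell-1},r_\ell)=\ell$.
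\end{proof}

\end{document}
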